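\documentclass[a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern,amssymb,amsmath,amsthm,a4}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newcommand{\bE}{\mathbb{E}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\PR}{\mathbb{P}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\Fi}{Fi}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
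\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{example}[theorem]{Example}
\newtheorem{condition}[theorem]{Condition}

\title{Large deviations for spatial population dynamics and applications to extinction times}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove a path-space large deviation principle for populations whose individuals perform random walks and interact when they share a site. It holds for any number of species and in any dimension, and the rate function is the action predicted by Elgart and Kamenev. The rates need not be concave, may vanish, and may grow superlinearly in the presence of competition. This covers logistic growth, Allee effects, harvesting, food webs and epidemics.

As an application, we identify the exponential rate of the extinction time. For the spatial logistic process we compute it explicitly.
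\end{abstract}

\section{Introduction}

Markov jump processes are the standard description of populations whose members reproduce, compete, prey on one another and die. Rare events, above all extinction, are studied through path-space large deviations in the sense of \cite{FW}. Suppose that the population is well mixed, has density $\rho\in[0,\infty)^k$, and makes the jump $\nu_r$ at rate $\Lambda_r(\rho)$. The relevant Hamiltonian is then $\sum_r\Lambda_r(\rho)[e^{\nu_r\cdot p}-1]$, and the difficulty is that the rates degenerate when a species is absent. Kraaij and Mah\'e \cite{KM}, whose work is our starting point, overcome this difficulty for several species with immigration and harvesting. Other treatments of vanishing rates can be found in \cite{PR,AAPR,GL}.

Most populations are not well mixed. If the individuals perform random walks on a lattice of mesh $1/N$ and interact locally, the law of large numbers is a reaction-diffusion equation, see \cite{DP}. Elgart and Kamenev \cite{EK} predicted that the empirical density $\pi^N$ satisfies
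\[
\PR\left[\{\pi^N_t\}_{t\le T}\approx\{\rho_t\}_{t\le T}\right]\approx e^{-N^dS(\rho)},
\]
where $S$ is the action of the Hamiltonian
\begin{equation}\label{eq:H}
\mathcal H(\rho,p)=\int\sum_iD_i\left(p_i\Delta\rho_i+\rho_i|\nabla p_i|^2\right)+\sum_r\Lambda_r(\rho)\left[e^{\nu_r\cdot p}-1\right]\dd x.
\end{equation}
This prediction underlies the calculation of extinction times of spatial populations by Meerson and Sasorov \cite{MS}.

The rigorous theory starts with \cite{JLV}, where exclusion processes with births and deaths are considered and the lower bound is obtained at smooth trajectories. Matching bounds for such processes were proved in \cite{BL,LT}. The work closest to our setting is \cite{FGL}. It treats independent walks with births and deaths in dimension one, and its bounds match when the number of individuals per site grows exponentially in $N$. These complete principles share two restrictions:
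\begin{enumerate}[(a)]
\item there is a single species;
\item the macroscopic birth and death rates are concave.
\end{enumerate}
Concavity is used to approximate a trajectory of finite action by smooth ones. Such approximation is a well-known obstacle in hydrodynamic large deviations, see also \cite{QRV,FG}. In ecology the restriction is severe: it excludes the competition rate $\rho^2$ and the predation rate $\rho_1\rho_2$.

In this paper we remove both restrictions. Theorem \ref{thm:LDP} gives the full large deviation principle in every dimension, with a number of individuals per site that is of order one but unbounded. Theorem \ref{thm:ext} derives from it the exponential rate of the extinction time, with or without an Allee effect. For the logistic process, Theorem \ref{thm:logistic} shows that this rate is explicit and does not depend on the mobility of the individuals.

\smallskip

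The proof has three main ingredients. First, we write the action in terms of fluxes, as in \cite{BL,PR}, and show that finite action forces the fluxes to lie in $L\log L$. The non-convex cost is then dominated by integrable convex functions, which is enough for mollification. Second, we prove local equilibrium by a concentration inequality on short time windows. This takes the place of the block estimates of \cite{KOV}, and it uses nothing about the reactions except their total number. Third, we show that superlinear reactions cannot concentrate on a few crowded sites. For this we use the entropies of the marginal laws of the single species, weighted according to their position in the food web.

\smallskip

Section \ref{sec:prelim} introduces the processes and the action. Section \ref{sec:results} states the results, gives examples, and shows that the growth condition cannot be dropped. We study the action in Section \ref{sec:action} and prove the large deviation principle in Section \ref{sec:LDP}. Section \ref{sec:ext} contains the proofs for extinction times.

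\section{Preliminaries}\label{sec:prelim}

\subsection{General preliminaries}

Let $\bT=(\bR/\bZ)^d$, $\bT_N=(N^{-1}\bZ/\bZ)^d$ and $\Omega_T=[0,T]\times\bT$. There are $k$ species. Vectors in $\bR^k$ are compared coordinatewise, $|y|=\sum_i|y_i|$, and $e_i$ is the $i$-th unit vector. The constants $c,C>0$ may change from line to line and never depend on $N$.

Let $\cM$ be the space of $k$-tuples of finite non-negative measures on $\bT$, with a metric $\dist$ for weak convergence. We identify an absolutely continuous measure with its density, and write $\fm(\pi)=\min_i\pi_i(\bT)$ for the mass of the rarest species. The path space $D_\cM[0,T]$ carries the Skorokhod topology.

For $w,\Lambda\ge0$ let $s(w|\Lambda)=w\log(w/\Lambda)-w+\Lambda$, with $s(0|0)=0$ and $s(w|0)=\infty$ for $w>0$. Then
\begin{equation}\label{eq:Fenchel}
wF\le s(w|\Lambda)+\Lambda(e^F-1),\qquad F\in\bR.
\end{equation}
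We write $H(Q|P)$ for relative entropy and use the entropy inequality $\bE_QZ\le H(Q|P)+\log\bE_Pe^Z$. For this, and for exponential martingales and changes of measure for jump processes, see \cite[Appendix 1]{KL}.

Let $G_t=e^{t\Delta}$, $\Ent(u)=\int u\log u$ and $\Fi(u)=\int|\nabla u|^2/u$. We have $\frac{\dd}{\dd t}\Ent(G_tu)=-\Fi(G_tu)$, and $\Fi(G_tu)$ is non-increasing in $t$ by convexity.

\subsection{A class of spatial population processes}

A configuration is a map $\eta:\bT_N\to\bN^k$, where $\bN=\{0,1,\dots\}$. It changes in two ways.
\begin{description}
\item[Migration] Each individual of species $i$ jumps to each of its $2d$ neighbouring sites at rate $D_iN^2$, where $D_i>0$.
\item[Reactions] For each $r$ in a finite set and each site $x$, the vector $\eta(x)$ jumps to $\eta(x)+\nu_r$ at rate $\kappa_r(x)\lambda_r(\eta(x))$.
\end{description}
Here $\nu_r\in\bZ^k\setminus\{0\}$, and $\kappa_r:\bT\to(0,\infty)$ is smooth and describes the habitat. The function $\lambda_r:\bN^k\to[0,\infty)$ is not identically zero, and $\lambda_r(y)=0$ unless $y+\nu_r\ge0$. We denote the law of the process by $\PR_N$ and study
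\[
\pi^N_t=N^{-d}\sum_{x\in\bT_N}\eta_t(x)\delta_x .
\]
The following two conditions are in force throughout.

\begin{condition}[Growth]\label{cond:growth}
We have (a) or (b).
\begin{enumerate}[(a)]
\item $\lambda_r(y)\le C(1+|y|)$ for all $r$. In this case we put $m=1$.
\item There are $1\le m'<m$ such that every reaction is of one of two kinds:
\begin{itemize}
\item \emph{lower order}: $\lambda_r(y)\le C(1+|y|)^{m'}$;
\item \emph{consuming species $i$}: the first non-zero entry of $\nu_r$ is the $i$-th, this entry is negative, and $\lambda_r(y)\le Cy_i(1+|y|)^{m-1}$.
\end{itemize}
Moreover, every species $i$ limits itself: for some $r$, the jump $\nu_r$ is a negative multiple of $e_i$ and $\lambda_r(y)\ge cy_i^m-C$.
\end{enumerate}
\end{condition}

Alternative (a) is the linear bound imposed on the microscopic rates in \cite{KM}. Alternative (b) says that the reactions of highest order form a food web without cycles. It is related to the triangular structure used for reaction-diffusion equations, see \cite{Pi}.

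\begin{condition}[Crowded sites]\label{cond:crowd}
We have (a) or (b).
\begin{enumerate}[(a)]
\item Crowding does not switch a reaction off: if $\lambda_r(y)>0$ and $y'\ge y$, then $\lambda_r(y')\ge c(1+|y'|)^{-C}$.
\item There is immigration and harvesting: for every $i$ there is a reaction with jump $e_i$ and $\lambda_r\ge c$, and one with jump $-e_i$ and $\lambda_r(y)\ge c\one_{\{y_i\ge1\}}$.
\end{enumerate}
\end{condition}

\begin{assumption}\label{ass:init}
The initial configurations are deterministic, $\pi^N_0\to\rho_0$ in $\cM$, and $\sup_NN^{-d}\sum_x|\eta_0(x)|^p<\infty$ for some $p>1$ with $p\ge m$. In particular $\rho_0\in L^p$.
\end{assumption}

\subsection{The macroscopic rates and the associated action}

For $g:\bN^k\to\bR$ and $\rho\in[0,\infty)^k$ put $\bar g(\rho)=\bE g(Y)$, where the $Y_i$ are independent Poisson variables with means $\rho_i$. The macroscopic rates are $\Lambda_r(\rho)=\kappa_r\bar\lambda_r(\rho)$; we suppress their dependence on $x$. They satisfy the bounds of Condition \ref{cond:growth} with $\rho$ in place of $y$, and they are positive when all $\rho_i$ are. We write $\lambda_r^K(y)=\lambda_r(y)\one_{\{|y|\le K\}}$ and $\Lambda^K_r$ for the corresponding macroscopic rate.

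\begin{definition}
A \emph{triple} $(\rho,j,w)$ consists of a continuous path $[0,T]\to\cM$ that has a density $\rho_t$ for almost every $t$, currents $j_i\in L^1(\Omega_T;\bR^d)$, and non-negative fluxes $w_r\in L^1(\Omega_T)$, such that in the sense of distributions
\begin{equation}\label{eq:cont}
\partial_t\rho_i=D_i\Delta\rho_i-\dv j_i+\sum_r\nu_{r,i}w_r .
\end{equation}
Its \emph{action} is
\[
S(\rho,j,w)=\int_{\Omega_T}\sum_i\frac{|j_i|^2}{4D_i\rho_i}+\sum_rs\left(w_r\,|\,\Lambda_r(\rho)\right)\dd x\,\dd t .
\]
The action $S(\pi)$ of a path is the infimum over all triples with this path, with $\inf\emptyset=\infty$.
\end{definition}

This is the Legendre transform of \eqref{eq:H}, written in terms of fluxes. The paths of zero action are those that solve \eqref{eq:cont} with $j=0$ and $w_r=\Lambda_r(\rho)\in L^1$. We call them \emph{weak solutions}.

\begin{remark}\label{rem:Duhamel}
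Every triple satisfies Duhamel's formula. The heat kernel and its gradient belong to $L^q(\Omega_T)$ for $1\le q<\frac{d+2}{d+1}$, so $\rho\in L^q(\Omega_T)$ for these $q$. Translations are continuous in $L^1$, so $\rho$ ranges over a relatively compact subset of $L^1(\Omega_T)$ when the initial mass and the $L^1$ norms of $j$ and $w$ stay bounded.
\end{remark}

\section{Large deviations and extinction for a collection of models}\label{sec:results}

\subsection{The large deviation principle}

\begin{theorem}\label{thm:LDP}
Let $d,k\ge1$ and $T>0$. Suppose that Conditions \ref{cond:growth} and \ref{cond:crowd} and Assumption \ref{ass:init} hold, and that $\fm(\rho_0)>0$. Then $\pi^N$ satisfies the large deviation principle on $D_\cM[0,T]$ with speed $N^d$ and good rate function
\[
I(\pi)=\begin{cases}S(\pi)&\text{if }\pi_0=\rho_0,\\ \infty&\text{otherwise}.\end{cases}
\]
That is, $I$ has compact level sets, and for closed $\mathcal F$ and open $\mathcal O$,
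\begin{align*}
\limsup_NN^{-d}\log\PR_N[\pi^N\in\mathcal F]&\le-\inf_{\mathcal F}I,\\
\liminf_NN^{-d}\log\PR_N[\pi^N\in\mathcal O]&\ge-\inf_{\mathcal O}I .
\end{align*}
\end{theorem}

The initial profile may vanish on part of the torus, so invasions are included.

\begin{example}[One species]
Take any mass action scheme $nA\to n'A$, with rates $y(y-1)\cdots(y-n+1)$, in which the reactions of highest order decrease the population. The macroscopic rates are the monomials $\rho^n$. This includes the logistic process, branching with pair annihilation, and the Schl\"ogl model. Harvesting at rate $\one_{\{y\ge1\}}$ may be added.
\end{example}

\begin{example}[Lotka--Volterra food webs]
Let species $i$ reproduce and die at linear rates, and die from competition at a rate proportional to $y_i(y_i-1)$. Add any further deaths at rates proportional to $y_iy_l$. For $i<l$, let species $l$ prey on species $i$, with jump $e_l-e_i$ and rate proportional to $y_iy_l$. The conditions hold with $m=2$. Infection at rate $y_Sy_I$ is of the same form.
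\end{example}

\begin{example}[Rates of linear growth]
No self-limitation is needed for the saturating predation rate $y_1y_2/(1+y_1)$, or for the infection rate $y_Sy_I/|y|$ of SIS, SIR and SIRS epidemics. Under Condition \ref{cond:crowd}(b), \emph{all} rates of linear growth are allowed. This covers the spatial versions of the prey-predator and epidemic examples of \cite{KM}.
\end{example}

\subsection{Extinction times}

Let $\zeta_N=\inf\{t:\fm(\pi^N_t)=0\}$ be the first time that a species has died out. The cost of extinction from a profile $\rho$ is
\[
U(\rho)=\lim_{\delta\downarrow0}U_\delta(\rho),\qquad U_\delta(\rho)=\inf\left\{S(\pi):T\ge0,\ \pi_0=\rho,\ \fm(\pi_T)<\delta\right\}.
\]

\begin{condition}\label{cond:ext}
Condition \ref{cond:growth}(b) holds, as well as the following.
\begin{enumerate}[(a)]
\item Every species $i$ has a reaction with jump $e_i$, and one with jump $-e_i$ and $\lambda_r(y)\ge cy_i$. Every reaction with $\nu_{r,i}>0$ has $\lambda_r(y)\le Cy_i$.
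\item There are a smooth, strictly positive stationary solution $\rho^*$ and a closed, possibly empty set $\cK\subseteq\cM\setminus\{\rho^*\}$ with $U=0$ on $\cK\cap L^m$. Every weak solution on $[0,\infty)$ that starts in $L^m$ with $\fm>0$ either converges to $\rho^*$ or satisfies $\dist(\rho_t,\cK)\to0$.
\item The weak solutions that start at $\rho_0$ converge to $\rho^*$ and do not meet $\cK$.
\end{enumerate}
\end{condition}

\begin{theorem}\label{thm:ext}
In the setting of Theorem \ref{thm:LDP}, suppose that Condition \ref{cond:ext} holds. Then $V:=U(\rho^*)$ is finite, $N^{-d}\log\bE\zeta_N\to V$, and $N^{-d}\log\zeta_N\to V$ in probability.
\end{theorem}

We apply this to the two scenarios distinguished in \cite{MS}.

\begin{theorem}\label{thm:logistic}
Let $k=1$, let Assumption \ref{ass:init} hold with $\rho_0\ne0$, and let single deaths occur at rate $\mu y+\sigma y(y-1)$.
\begin{enumerate}[(a)]
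\item \emph{Logistic growth.} Let single births occur at rate $\beta y$, where $\beta,\mu,\sigma$ are smooth positive functions on $\bT$. If the principal eigenvalue of $D\Delta+\beta-\mu$ is positive, then Theorem \ref{thm:ext} applies. If $\beta>\mu$ and $\sigma$ are constant, then for all $d$ and $D$
\begin{equation}\label{eq:explicit}
\lim_{N\to\infty}N^{-d}\log\bE\zeta_N=\frac1\sigma\left(\beta-\mu-\mu\log\frac\beta\mu\right).
\end{equation}
\item \emph{Allee effect.} Let reproduction require a partner, so that single births occur at rate $\beta y\one_{\{y\ge2\}}$. Let $\beta,\mu,\sigma>0$ be constants such that $\beta(1-e^{-\rho})-\mu-\sigma\rho$ has two positive zeros, and let $\rho_0=\rho^*$ be the larger one. Then Theorem \ref{thm:ext} applies.
\end{enumerate}
\end{theorem}

\begin{remark}
The right-hand side of \eqref{eq:explicit} is the exponent of the well-mixed logistic process, see \cite{CCM}. Thus no spatially inhomogeneous route to extinction is cheaper, however slowly the individuals move.
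\end{remark}

\subsection{The failure of the principle for births of highest order}

Condition \ref{cond:growth}(b) cannot be replaced by the requirement that deaths outweigh births. Take $k=1$ and $d\ge2$, births at rate $y(y-1)$, deaths at rate $2y(y-1)$, and initially two individuals per site.

Suppose that the origin holds $n\ge2$ individuals. With probability at least $cn/(n+N^2)$, the next change there is an increase and happens within time $(n^2+N^2n)^{-1}$. The sum of these times over $n\le N^d$ tends to zero. As $d\ge2$, we also have $\sum_{n\le N^d}\log(1+N^2/n)\le CN^d$. So with probability at least $e^{-CN^d}$ an atom of mass one forms within time $o(1)$. The processes are therefore not exponentially tight in $D_\cM[0,T]$, and they satisfy no large deviation principle there with a good rate function.

\subsection{Discussion on the scope of the methods}

Our results do not cover bilinear predation without self-limitation, or cycles among the reactions of highest order. In these cases our control of the fluxes, in Lemmas \ref{lem:LlogL} and \ref{lem:crowded}, breaks down. In contrast to \cite{KM}, we work with the action directly and prove no comparison principle for the Hamiltonian \eqref{eq:H}.

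\section{Approximation of trajectories of finite action}\label{sec:action}

In this section $(\rho,j,w)$ is a triple of finite action with $\rho_0\in L^p$, where $p>1$ and $p\ge m$.

\subsection{Integrability of the fluxes}

\begin{lemma}\label{lem:LlogL}
We have $\rho\in L^m(\Omega_T)$. The functions $w_r\log(1+|\rho|)$ and $w_r\log(1+w_r)$ are integrable for every $r$.
\end{lemma}

\begin{proof}
By \eqref{eq:Fenchel} with $F=-\log2$, each $\Lambda_r(\rho)$ is integrable. Under Condition \ref{cond:growth}(b), self-limitation then gives $\rho\in L^m$. Under (a) this is trivial.

Put $\ell=\log(1+|\rho|)$. Since $w_r\log w_r\le s(w_r|\Lambda_r)+Cw_r(1+\ell)$, it suffices to show that $w_r\ell\in L^1$. By \eqref{eq:Fenchel},
\begin{equation}\label{eq:young}
\theta w_r\ell\le s(w_r|\Lambda_r)+\Lambda_r(\rho)(1+|\rho|)^\theta .
\end{equation}
For small $\theta>0$ this settles the reactions of lower order. By Remark \ref{rem:Duhamel}, it also settles case (a).

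We treat the reactions consuming species $i$ by induction on $i$. Put $g^\pm=\sum_r\nu_{r,i}^\pm w_r$. A reaction that contributes to $g^+$ is of lower order or consumes an earlier species. Hence $g^+\log(1+g^+)\in L^1$.

Let $u=G_\varepsilon\rho_i$ and $E(u)=(1+u)\log(1+u)-u\ge0$. By \eqref{eq:cont},
\[
\frac{\dd}{\dd t}\int E(u)=\int\frac{G_\varepsilon j_i\cdot\nabla u-D_i|\nabla u|^2}{1+u}+\left(G_\varepsilon g^+-G_\varepsilon g^-\right)\log(1+u).
\]
We complete the square, use $g\log(1+u)\le g\log(1+g)+1+u$, and apply Jensen's inequality to obtain
\[
\int_{\Omega_T}G_\varepsilon g^-\log(1+u)\le\int E(\rho_{0,i})+\int_{\Omega_T}\frac{|j_i|^2}{4D_i\rho_i}+g^+\log(1+g^+)+1+\rho_i .
\]
By Fatou's lemma, $w_r\log(1+\rho_i)\in L^1$ if $r$ consumes species $i$. So $w_r\ell$ is integrable on $\{1+\rho_i\ge(1+|\rho|)^{1/2}\}$. On the complement we have $\Lambda_r\le C(1+|\rho|)^{m-1/2}$, and \eqref{eq:young} applies with $\theta=1/2$.
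\end{proof}

\subsection{Regular triples}

Let $\mathcal Y_r$ be the set of minimal elements of $\{\lambda_r>0\}\subseteq\bN^k$. It is finite by Dickson's lemma. Put $P_y(\rho)=\prod_i(\rho_i\wedge1)^{y_i}$.

\begin{lemma}\label{lem:rates}
Under Condition \ref{cond:crowd}(a),
\begin{equation}\label{eq:twosided}
c(1+|\rho|)^{-C}\max_{y\in\mathcal Y_r}P_y(\rho)\le\Lambda_r(\rho)\le C(1+|\rho|)^m\max_{y\in\mathcal Y_r}P_y(\rho).
\end{equation}
Without that condition the upper bound still holds, and the lower bound holds on bounded sets.
\end{lemma}

\begin{proof}
For the Poisson vector $Y$, the probability $\PR[Y\ge y]$ is comparable to $P_y(\rho)$. Given $Y\ge y$, the vector $Y$ is stochastically dominated by $y$ plus an unconditioned copy of $Y$, by the strong Markov property of the Poisson process. This gives the upper bound and, with Jensen's inequality, the lower bound. On bounded sets we may use $\Lambda_r\ge c\,\PR[Y=y]$ instead.
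\end{proof}

\begin{definition}
A triple is \emph{regular with delay $\tau>0$} if $j$ and $w$ vanish on $[0,\tau]$, while on $[\tau,T]$ they are piecewise constant in time and smooth in space and every $\rho_i$ is bounded away from zero.
\end{definition}

\begin{proposition}\label{prop:dense}
Suppose that $\fm(\rho_0)>0$. There are regular triples $(\rho^n,j^n,w^n)$ that start at $\rho_0$, have delays tending to zero, and satisfy
\[
\sup_{t\le T}\dist(\rho^n_t,\rho_t)\to0,\qquad\limsup_nS(\rho^n,j^n,w^n)\le S(\rho,j,w).
\]
\end{proposition}

\begin{proof}
\textit{Step 1: smoothing in space.} We insert an initial layer of heat flow, a device used in \cite{QRV}. Let $D_*=\max_iD_i$. Let $a_i(t)=D_it$ on $[0,\tau]$, and let $a_i$ go linearly from $D_i\tau$ to $D_*\tau$ on $[\tau,2\tau]$. For $t\le2\tau$ put
\[
\rho^\tau_i=G_{a_i(t)}\rho_{0,i},\qquad j_i^\tau=(D_i-a_i')\nabla\rho_i^\tau,\qquad w^\tau=0.
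\]
For $t>2\tau$ put $(\rho^\tau,j^\tau,w^\tau)=A_\tau(\rho,j,w)$, where $A_\tau f(t)=G_{D_*\tau}f(t-2\tau)$. Finally, with $h_i(t)=G_{D_it}\rho_{0,i}$, let
\[
(\tilde\rho,\tilde\jmath,\tilde w)=(1-\tau)(\rho^\tau,j^\tau,w^\tau)+\tau(h,0,0).
\]
This triple starts at $\rho_0$ and has no currents or fluxes on $[0,\tau]$. On $[\tau,T]$ its density is bounded above and away from zero. As $\tau\to0$, the path $\tilde\rho$ tends to $\rho$ uniformly in $\cM$ and in $L^m(\Omega_T)$.

The action on $[0,2\tau]$ is at most
\[
C\tau+C\tau\sum_i\Fi(G_{D_i\tau}\rho_{0,i})\le C\tau+C\sum_i\left[\Ent(\rho_{0,i})-\Ent(G_{D_i\tau}\rho_{0,i})\right],
\]
which tends to zero because $\rho_0\in L^p$. On $[2\tau,T]$ the cost of the currents does not exceed the original one, by convexity.

\textit{Step 2: the cost of the fluxes.} Assume first Condition \ref{cond:crowd}(a). Fix $r$ and drop it from the notation. Split $w=\sum_{y\in\mathcal Y}w_y$, where $w_y$ is supported on a set on which $y$ attains the maximum in \eqref{eq:twosided}. On that set
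\[
\sum_iy_i\log^+(1/\rho_i)\le-\log\Lambda(\rho)+C+C\log(1+|\rho|).
\]
Moreover, $-w\log\Lambda\le s(w|\Lambda)+w+1$. By Lemma \ref{lem:LlogL}, it follows that $w_y\log^+(1/\rho_i)\in L^1$ whenever $y_i>0$.

The function $\psi(v,u)=v\log(1+v/u)$, with $\psi(0,0)=0$, is jointly convex, homogeneous of degree one and decreasing in $u$. It satisfies
\[
v\log^+(1/u)-v|\log v|\le\psi(v,u)\le v\log^+(1/u)+v\log(1+v).
\]
Hence $\psi(w_y,\rho_i)\in L^1$ whenever $y_i>0$. Put $\tilde w_y=(1-\tau)A_\tau w_y$. Jensen's inequality gives $\psi(\tilde w_y,\tilde\rho_i)\le A_\tau\psi(w_y,\rho_i)$. With the lower bound in \eqref{eq:twosided} we find, for $t>2\tau$,
\begin{multline}\label{eq:dom}
s(\tilde w|\Lambda(\tilde\rho))\le\Lambda(\tilde\rho)+C\sum_y\tilde w_y\left[1+|\log\tilde w_y|+\log(1+|\tilde\rho|)\right]\\
+C\sum_y\sum_{i:y_i>0}A_\tau\psi(w_y,\rho_i).
\end{multline}
The first two terms on the right are at most $C(1+|\tilde\rho|^m+A_\tau[w\log(1+w)])$. Since $A_\tau f\to f$ in $L^1$ for every $f\in L^1$, the right-hand side is uniformly integrable as $\tau\to0$.

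On $\{\Lambda(\rho)>0\}$, the left-hand side of \eqref{eq:dom} tends to $s(w|\Lambda(\rho))$ in measure, by continuity. On $\{\Lambda(\rho)=0\}$ we have $w=0$, so the right-hand side tends to zero in measure. By Vitali's theorem the cost of the flux converges.

Now assume Condition \ref{cond:crowd}(b). Immigration and harvesting satisfy \eqref{eq:twosided}. Take a smooth $\chi$ with values in $[0,1]$ that equals $1$ on $[0,K]$ and $0$ on $[2K,\infty)$. For every other reaction, keep only the flux $\chi(|\tilde\rho|)\tilde w_r$. Realize the remainder by immigration of the species with $\nu_{r,i}>0$ and harvesting of those with $\nu_{r,i}<0$. This leaves \eqref{eq:cont} unchanged.

The retained flux is controlled as in \eqref{eq:dom}, with a constant depending on $K$. If $\nu_{r,i}<0$, then $y_i>0$ for all $y\in\mathcal Y_r$, so the added harvesting is controlled by the same functions $\psi(w_y,\rho_i)$. Thus the cost converges, as $\tau\to0$, to that of $(\rho,w)$ modified in the same way. The latter tends to the original cost as $K\to\infty$, by dominated convergence and the bound $s(\chi w|\Lambda)\le s(w|\Lambda)+\Lambda$.

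\textit{Step 3: smoothing in time.} Fix $\tau$. The functions $\tilde\jmath,\tilde w$ lie in $L^1([\tau,T];C^l(\bT))$ for every $l$. Moreover $\tilde\jmath\in L^2$ and $\tilde w\in L\log L$. Replace them by their time averages over a partition of $[\tau,T]$, and solve the linear equation \eqref{eq:cont} with these data.

As the mesh tends to zero, the solutions converge to $\tilde\rho$ uniformly on $[\tau,T]\times\bT$. They are therefore eventually regular. The currents converge in $L^2$, and the fluxes converge in $L^1$ with $w\log w$ uniformly integrable by Jensen's inequality. So the actions converge. A diagonal choice finishes the proof.
\end{proof}

\section{Application to large deviations}\label{sec:LDP}

Throughout this section Assumption \ref{ass:init} holds, and $N$ may run along a subsequence. Let $R_t$ be the number of reactions up to time $t$, and let $J_t=\int_0^t\sum_x|\eta_s(x)|^m\dd s$. A bound $R_T\le CN^d$ implies that the total population is $O(N^d)$ on $[0,T]$.

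\subsection{Containment}

Under Condition \ref{cond:growth}(b), choose successively $\omega_k,\dots,\omega_1\ge1$ such that $\omega\cdot\nu_r\le-1$ for every consuming reaction. Put $M_t=\sum_x\omega\cdot\eta_t(x)$. By self-limitation,
\begin{equation}\label{eq:Lyap}
\sum_r\kappa_r\lambda_r(y)\left[e^{\omega\cdot\nu_r+1/2}-1\right]\le C-c|y|^m .
\end{equation}

\begin{lemma}\label{lem:apriori}
The process does not explode. For each $a$ there is a $B$ with $\PR_N[R_T+J_T>BN^d]\le e^{-aN^d}$. Under Condition \ref{cond:growth}(b) we also have, for every initial configuration and all $t,u\ge0$,
\begin{equation}\label{eq:uniform}
\bE e^{c(J_{t+u}-J_t)}\le e^{M_0+C(1+u)N^d}.
\end{equation}
\end{lemma}

\begin{proof}
In case (a) the total reaction rate is at most $C(N^d+R_t)$. So $N^d+R_t$ is dominated by a Yule process with $N^d$ ancestors, which is a sum of independent geometric variables.

In case (b), \eqref{eq:Lyap} shows that $\exp(M_t+R_t/2+cJ_t-CN^dt)$ is a supermartingale. This gives the first two claims. The generator applied to $e^M$ is at most $(CN^d-M)e^M\le e^{CN^d}-e^M$, so $\bE e^{M_t}\le e^{M_0}+e^{CN^d}$. Restarting the supermartingale at time $t$ gives \eqref{eq:uniform}.
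\end{proof}

\subsection{Local equilibrium}

Let $g:\bN^k\to\bR$ be Lipschitz. Let $F:\Omega_T\to\bR$ be bounded and measurable, with the functions $F(t,\cdot)$ equicontinuous. Put
\[
\Gamma_N(F,g)=\int_0^TN^{-d}\sum_xF(t,x)g(\eta_t(x))\,\dd t.
\]

\begin{lemma}\label{lem:local}
Let $Q_N$ be laws with $H(Q_N|\PR_N)\le CN^d$ under which $R_T\le CN^d$ almost surely.
\begin{enumerate}[(a)]
\item We have $\lim_{K\to\infty}\limsup_N\bE_{Q_N}\Gamma_N(1,(|\cdot|-K)^+)=0$.
\item Suppose that $\pi^N\to\pi$ in law under $Q_N$. Then, almost surely, $\pi_t$ has a density $\rho_t$ for almost every $t$. Moreover $\Gamma_N(F,g)\to\int_{\Omega_T}F\bar g(\rho)$ in law, jointly with $\pi^N$ and with any variables that converge jointly with $\pi^N$.
\end{enumerate}
\end{lemma}

\begin{proof}
Assume that $|F|\le1$ and that $g$ is $1$-Lipschitz. For small $h>0$ let $\rho^{N,h}_{t,i}=G_{D_ih}\pi^N_{t-h,i}$. We claim that
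\begin{equation}\label{eq:repl}
\limsup_N\bE_{Q_N}\left|\int_h^TN^{-d}\sum_xF(t,x)\left[g(\eta_t(x))-\bar g(\rho_t^{N,h}(x))\right]\dd t\right|\le C\sqrt h,
\end{equation}
with $C$ independent of $F$ and $g$.

Construct the process by giving each individual its own random walk, which continues after the individual has been removed. A reaction removes $\nu_{r,i}^-$ and adds $\nu_{r,i}^+$ individuals of species $i$. Extend $Q_N$ to this larger space with the same density.

Fix $t_0\in[0,h)$ and consider the times $t_l=t_0+lh\le T$. Let $\hat\eta_l$ be the configuration formed at time $t_l$ by the walks of the $n_l$ individuals alive at time $t_{l-1}$. Then
\begin{equation}\label{eq:ghost}
\sum_{l\ge1}\sum_x|\hat\eta_l(x)-\eta_{t_l}(x)|\le CR_T.
\end{equation}
Let $X_l$ be the sum $\sum_xF(t_l,x)g(\hat\eta_l(x))$ minus its conditional $\PR_N$-expectation given the past at time $t_{l-1}$. Given this past, $X_l$ is a function of $n_l$ independent positions, each of which changes it by at most $2$. The bounded differences inequality \cite{Mc} says that the conditional expectation of $e^{\theta X_l}$ is at most $e^{\theta^2n_l/2}$. Hence
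\[
\bE\exp\Big(\theta\Big|\sum_lX_l\Big|-\frac{\theta^2}2\sum_ln_l\Big)\le2.
\]
Under $Q_N$ we have $\sum_ln_l\le CN^d/h$. The entropy inequality with $\theta=\sqrt h$ gives
\begin{equation}\label{eq:X}
\bE_{Q_N}\Big|\sum_lX_l\Big|\le CN^d/\sqrt h.
\end{equation}

It remains to compute the conditional expectation. The coordinates $\hat\eta_{l,i}(x)$ are independent, and each is a sum of independent Bernoulli variables with parameters at most $C_hN^{-d}$. By the local central limit theorem their means are $\rho^{N,h}_{t_l,i}(x)+o(1)$. The Wasserstein distance from such a sum to the Poisson law with the same mean is at most the sum of the squared parameters. So the conditional expectation of $g(\hat\eta_l(x))$ is $\bar g(\rho^{N,h}_{t_l}(x))+o(1)$, uniformly when $n_l\le CN^d$. Integrating \eqref{eq:ghost} and \eqref{eq:X} over $t_0\in[0,h)$ proves \eqref{eq:repl}.

For (a), apply \eqref{eq:repl} to $g=(|\cdot|-K)^+$. The interval $[0,h]$ contributes $O(h)$, and $|\rho^{N,h}|\le C_h$. Let $K\to\infty$ and then $h\to0$.

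By (a), the measure $\pi_t\,\dd t$ has density at most $K$, up to a part whose expected mass tends to zero as $K\to\infty$. It is therefore absolutely continuous. The functional $\int_h^T\int F\bar g((G_{D_ih}\pi_{t-h,i})_i)$ is continuous in $\pi$. As $h\to0$ it tends to $\int_{\Omega_T}F\bar g(\rho)$, because $\bar g$ is Lipschitz. Together with \eqref{eq:repl} this proves (b).
\end{proof}

\subsection{Reactions at crowded sites}

Let $R^{>K}$ be the number of reactions in $[0,T]$ that occur at a site holding more than $K$ individuals.

\begin{lemma}\label{lem:crowded}
Let $Q_N$ be laws with $\dd Q_N/\dd\PR_N\le e^{CN^d}$ under which $R_T+J_T\le CN^d$ almost surely. Then $\lim_{K\to\infty}\limsup_NN^{-d}\bE_{Q_N}R^{>K}=0$.
\end{lemma}

\begin{proof}
Write $Q=Q_N$. Under Condition \ref{cond:growth}(a), the exponential martingale of $R^{>K}$ and the entropy inequality give
\[
\theta N^{-d}\bE_QR^{>K}\le C+Ce^\theta\,\bE_Q\Gamma_N\left(1,(|\cdot|-K/2)^+\right).
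\]
We use Lemma \ref{lem:local}(a) and then let $\theta\to\infty$.

Now assume Condition \ref{cond:growth}(b). Let $\Sigma$ be the sum of $\log(1+|\eta_{t-}(x)|)$ over the times and sites $(t,x)$ of all reactions in $[0,T]$. It suffices to show that $\bE_Q\Sigma\le CN^d$.

\textit{Step 1: a test function built from $Q$.} Let $\varpi$ be the product of Poisson laws of mean one on $\bN^{\bT_N}$. Let $p_t^i$ be the law under $Q$ of the configuration $\eta_{t,i}$ of species $i$, and put $f^i_t=1+p^i_t/\varpi$. For fixed $N$, the $p_t^i$ are supported in a fixed finite set. They are Lipschitz in $t$, because $Q$ has a bounded density and the jump rates are bounded on the configurations that it visits. Put
\[
\Phi_t(\eta)=\sum_i\alpha_i\log f^i_t(\eta_i).
\]
With $\bar\nu=\max_{r,i}|\nu_{r,i}|$, we choose $\alpha_1,\dots,\alpha_k,\gamma>0$ such that
\begin{equation}\label{eq:alpha}
\gamma+(\bar\nu+m)\sum_l\alpha_l\le(m-m')\wedge1,\qquad\gamma+(\bar\nu+m)\sum_{l>i}\alpha_l\le\alpha_i\quad\text{for all }i.
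\end{equation}
Let $L_i$ be the migration generator of species $i$. For a reaction $r$ at a site $x$, write $y=\eta(x)$ and $\theta_i=f^i_t(\eta_i+\nu_{r,i}\one_x)/f^i_t(\eta_i)$. We apply the entropy inequality to the exponential supermartingale of $\Phi+\gamma\Sigma$, and use $z^\alpha-1\le\alpha(z-1)$ for the migration jumps. This gives
\begin{multline}\label{eq:master}
\bE_Q\left[\gamma\Sigma+\Phi_T(\eta_T)\right]\le CN^d+\Phi_0(\eta_0)\\
+\bE_Q\int_0^T\partial_t\Phi_t+\sum_i\alpha_i\frac{L_if^i_t}{f^i_t}+\sum_{x,r}\kappa_r\lambda_r(y)(1+|y|)^\gamma\prod_i\theta_i^{\alpha_i}\,\dd t.
\end{multline}

\textit{Step 2: the terms without reactions.} We have $\Phi_T\ge0$. Also $\Phi_0(\eta_0)\le CN^d$, by Assumption \ref{ass:init} and $-\log\varpi(\xi)=\sum_x(1+\log\xi(x)!)$. Next,
\[
\bE_Q\int_0^T\partial_t\log f_t^i\,\dd t=\sum_\xi\Big[p^i_t(\xi)-\varpi(\xi)\log f^i_t(\xi)\Big]_{t=0}^{t=T}\le1.
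\]
Finally, $\bE_Q[L_if^i_t/f^i_t]=\int(f^i_t-1)L_if^i_t/f^i_t\,\dd\varpi=-\int L_if^i_t/f^i_t\,\dd\varpi$. This is non-positive, by the reversibility of $\varpi$ and $z+z^{-1}\ge2$.

\textit{Step 3: the reactions.} Fix $r$ and $x$. Let $i$ range over the indices with $\nu_{r,i}\ne0$, and let $\alpha<1$ be the sum of the corresponding $\alpha_i$. Put $g_i=(1+y_i)^{m-\nu_{r,i}}$. The weighted inequality of arithmetic and geometric means gives, where $\lambda_r(y)>0$,
\begin{equation}\label{eq:AMGM}
\lambda_r(y)(1+|y|)^\gamma\prod_i\theta_i^{\alpha_i}\le\sum_i\theta_ig_i+\Big[\lambda_r(y)(1+|y|)^\gamma\prod_ig_i^{-\alpha_i}\Big]^{1/(1-\alpha)}.
\end{equation}

The product $\theta_ig_i$ depends only on species $i$. If $\xi'=\xi+\nu_{r,i}\one_x\ge0$, then $\varpi(\xi)/\varpi(\xi')=\xi'(x)!/\xi(x)!\le C(1+\xi(x))^{\nu_{r,i}}$. Since $p^i_t/f^i_t\le\varpi$, we get
\begin{align*}
\bE_Q\left[\theta_ig_i\one_{\{y_i+\nu_{r,i}\ge0\}}\right]&\le C\sum_{\xi'}(\varpi+p^i_t)(\xi')(1+\xi'(x))^m\\
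&\le C\,\bE_Q(1+|\eta_t(x)|)^m.
\end{align*}

We claim that the bracket in \eqref{eq:AMGM} is at most $C(1+|y|)^{m(1-\alpha)}$. We always have $g_l^{-\alpha_l}\le(1+|y|)^{\bar\nu\alpha_l}$. For a reaction of lower order, the claim then follows from the first inequality in \eqref{eq:alpha}. If $r$ consumes species $i$, then $\nu_{r,i}\le-1$ and $(m+1)\alpha_i\le1$, so
\[
\lambda_r(y)g_i^{-\alpha_i}\le C(1+y_i)^{1-(m+1)\alpha_i}(1+|y|)^{m-1}\le C(1+|y|)^{m-(m+1)\alpha_i}.
\]
All other indices in the product exceed $i$, and the claim follows from the second inequality in \eqref{eq:alpha}.

Hence the last term of \eqref{eq:master} is at most $C(N^d+\bE_QJ_T)\le CN^d$.
\end{proof}

\subsection{The upper bound}

\begin{proposition}\label{prop:upper}
Let $\mathcal A_N$ be events with $\PR_N[\mathcal A_N]\ge e^{-(a+o(1))N^d}$. Then the laws of $\pi^N$ given $\mathcal A_N$ are tight, and every limit point is carried by $\{I\le a\}$.
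\end{proposition}

Here $\fm(\rho_0)=0$ is allowed. With $a=0$, the proposition shows that weak solutions exist and carry all limit points of $\pi^N$.

\begin{proof}
By Lemma \ref{lem:apriori} we may assume that $R_T+J_T\le BN^d$ on $\mathcal A_N$. Let $Q_N=\PR_N[\,\cdot\,|\mathcal A_N]$. Let $W^N_r$ be the measure on $\Omega_T$ that gives mass $N^{-d}$ to each occurrence of reaction $r$. Let $W_r^{N,K}$ count only the occurrences at sites holding at most $K$ individuals. For smooth $\varphi:\Omega_T\to\bR^k$ put
\begin{multline*}
X^N_t(\varphi)=\ip{\pi^N_t}{\varphi_t}-\ip{\pi^N_0}{\varphi_0}-\sum_i\int_0^t\ip{\pi^N_{s,i}}{\partial_s\varphi_i+D_i\Delta\varphi_i}\dd s\\
-\sum_r\ip{W^N_r}{\one_{[0,t]}\,\nu_r\cdot\varphi}.
\end{multline*}
This process jumps only at migrations. By Taylor's formula there are $\varepsilon_N=\varepsilon_N(\varphi)\to0$ such that $\exp(N^dY^N_t(\varphi))$ is a $\PR_N$-supermartingale, where
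\[
Y_t^N(\varphi)=X^N_t(\varphi)-\sum_i\int_0^t\ip{\pi^N_{s,i}}{D_i|\nabla\varphi_i|^2+\varepsilon_N}\dd s.
\]

\textit{Step 1: tightness.} Fix $\delta>0$ and divide $[0,T]$ into intervals of length $h$. Apply the maximal inequality with $\pm h^{-1/2}\varphi$. The probability that $\mathcal A_N$ occurs and $X^N(\varphi)$ oscillates by more than $2\delta$ on a given interval is at most $2\exp(-N^d(\delta h^{-1/2}-C))$.

The reactions counted by the $W^{N,K}_r$ have total rate at most $C_KN^d$. So their number in the interval exceeds $\delta N^d$ with probability at most $(eC_Kh/\delta)^{\delta N^d}$. For small $h$ both bounds are less than $e^{-(a+1)N^d}$, and both events have vanishing $Q_N$-probability.

The remaining reactions are controlled by Lemma \ref{lem:crowded}. As all masses are bounded, $(\pi^N,W^N)$ is tight and the limit paths are continuous.

\textit{Step 2: the action of a limit $(\pi,W)$.} Let $F_r\in C(\Omega_T)$ and
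\[
Z_N=Y^N_T(\varphi)+\sum_r\left[\ip{W_r^{N,K}}{F_r}-\Gamma_N\left(\kappa_r(e^{F_r}-1),\lambda_r^K\right)\right].
\]
Migrations and reactions never occur simultaneously, so $\bE e^{N^dZ_N}\le1$. Therefore $Q_N[Z_N>a+\delta]\to0$.

We let $N\to\infty$ using Lemma \ref{lem:local}, and then $K\to\infty$ using Lemma \ref{lem:crowded}. The bound on $J_T$ gives $\int\Lambda^K_r(\rho)\le C$ uniformly in $K$, so $\Lambda_r^K(\rho)\to\Lambda_r(\rho)$ in $L^1$. Writing $X(\varphi)$ for the limit of $X^N_T(\varphi)$, we obtain almost surely
\[
X(\varphi)-\sum_i\int_{\Omega_T}D_i\rho_i|\nabla\varphi_i|^2+\sum_r\Big[\ip{W_r}{F_r}-\int_{\Omega_T}\Lambda_r(\rho)(e^{F_r}-1)\Big]\le a .
\]
By separability this holds for all $\varphi$ and $F$ at once.

We take the supremum. By the Riesz representation theorem, $X(\varphi)=\sum_i\int j_i\cdot\nabla\varphi_i$ for currents $j_i$ such that the supremum over $\varphi$ equals $\sum_i\int|j_i|^2/(4D_i\rho_i)$. By the variational formula for entropy, $W_r$ has a density $w_r$, and the supremum over $F_r$ equals $\int s(w_r|\Lambda_r(\rho))$. Thus $(\rho,j,w)$ is a triple of action at most $a$.
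\end{proof}

\subsection{The lower bound}

\begin{proposition}\label{prop:lower}
Suppose that $\fm(\rho_0)>0$. For every path $\pi$ and every neighbourhood $\mathcal O$ of $\pi$, we have $\liminf_NN^{-d}\log\PR_N[\pi^N\in\mathcal O]\ge-I(\pi)$.
\end{proposition}

\begin{proof}
By Proposition \ref{prop:dense}, it suffices to prove the bound $-S(\rho,j,w)-C\tau$ for a regular triple with delay $\tau$ whose path lies in the interior of $\mathcal O$. Take $K$ so large that no $\lambda^K_r$ vanishes identically. On $[\tau,T]$ put $b_i=j_i/\rho_i$ and $u_r=w_r/\Lambda_r^K(\rho)$, and put $b=u=0$ before time $\tau$.

Let $Q_N$ be the law of the following process. An individual of species $i$ jumps in the positive or negative $l$-th direction at rate $D_iN^2\pm\frac N2b_{i,l}(t,x)$. Reaction $r$ occurs at rate $u_r(t,x)\kappa_r(x)\lambda^K_r(\eta(x))$.

\textit{Step 1: moments.} The reaction rates are now bounded. So the population is dominated by independent walkers, namely the initial ones and those of a Poisson immigration in bounded batches. The $q$-th moment of the number of these walkers at a site is at most $C(1+\text{mean})^q$.

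On $[0,\tau]$ the mean follows the discrete heat flow, which contracts $\ell^m$. At time $\tau$ it is bounded. It stays bounded by the maximum principle, because $\nabla b$ is bounded. Hence $\bE_{Q_N}J_\tau\le C\tau N^d$, with $C$ independent of the triple and of $K$. Moreover $\bE_{Q_N}|\eta_t(x)|^{m+1}$ is bounded in $N$, $x$ and $t\in[\tau,T]$.

By Girsanov's formula,
\begin{multline}\label{eq:entropy}
N^{-d}H(Q_N|\PR_N)=o(1)+\bE_{Q_N}\sum_i\int_0^T\ip{\pi^N_{t,i}}{|b_i|^2/(4D_i)}\dd t\\
+\bE_{Q_N}\sum_r\left[\Gamma_N\left(\kappa_rs(u_r|1),\lambda_r^K\right)+\Gamma_N\left(\kappa_r,\lambda_r-\lambda_r^K\right)\right],
\end{multline}
and this is bounded.

\textit{Step 2: the law of large numbers.} With $Q_N$-probability tending to one we have $R_T\le CN^d$. After conditioning on this event, Lemma \ref{lem:local} applies. For smooth $\varphi$, the process $\ip{\pi^N_t}{\varphi}$ has drift bounded by a multiple of one plus the mass, and its martingale part has variance $O(N^{-d})$. So $\pi^N$ is tight, and every limit point $\rho'$ solves
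\[
\partial_t\rho'_i=D_i\Delta\rho_i'-\dv(b_i\rho'_i)+\sum_r\nu_{r,i}u_r\Lambda_r^K(\rho'),\qquad\rho'_0=\rho_0 .
\]
The path $\rho$ solves the same equation, and $\Lambda^K_r$ is globally Lipschitz. Duhamel's formula gives
\[
\|\rho'_t-\rho_t\|_1\le C\int_0^t(t-s)^{-1/2}\|\rho'_s-\rho_s\|_1\,\dd s,
\]
so $\rho'=\rho$. In particular $q_N:=Q_N[\pi^N\in\mathcal O]\to1$.

\textit{Step 3: the cost.} By \eqref{eq:entropy}, Lemma \ref{lem:local} and the moment bounds, the upper limit of $N^{-d}H(Q_N|\PR_N)$ is at most
\[
C\tau+\int_\tau^T\!\!\int_\bT\sum_i\frac{|j_i|^2}{4D_i\rho_i}+\sum_r\left[s(w_r|\Lambda^K_r(\rho))+\Lambda_r(\rho)-\Lambda^K_r(\rho)\right].
\]
As $K\to\infty$, this has a limit that is at most $C\tau+S(\rho,j,w)$. We conclude by the entropy inequality in the form
\[
\log\PR_N[\pi^N\in\mathcal O]\ge-\left(H(Q_N|\PR_N)+\log2\right)/q_N. \qedhere
\]
\end{proof}

\subsection{Synthesis}

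\begin{lemma}\label{lem:compact}
Let $\pi^n$ be paths on $[0,T]$ whose initial profiles are bounded in $L^p$ and satisfy $\fm>0$. If $\limsup_nS(\pi^n)\le a<\infty$, then a subsequence converges uniformly to a path of action at most $a$.
\end{lemma}

\begin{proof}
We may assume that $\pi^n_0$ converges in $\cM$. Approximate each $\pi^n_0$ by configurations that differ from its cell averages by at most one in each coordinate. By Proposition \ref{prop:lower}, there are $N_n\uparrow\infty$ such that $\pi^{N_n}$ lies within distance $1/n$ of $\pi^n$ with probability at least $e^{-(a+o(1))N_n^d}$. Apply Proposition \ref{prop:upper} to these events.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:LDP}]
The lower bound is Proposition \ref{prop:lower}, and $I$ is good by Lemma \ref{lem:compact}. Let $\mathcal F$ be closed, with $\PR_N[\pi^N\in\mathcal F]\ge e^{-(a+o(1))N^d}$ along a subsequence. Proposition \ref{prop:upper} yields a probability measure on $\mathcal F\cap\{I\le a\}$, so $\inf_{\mathcal F}I\le a$.
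\end{proof}

\section{Proofs for the extinction times}\label{sec:ext}

\subsection{Proof of Theorem \ref{thm:ext}}

We follow the scheme of \cite[Chapter 4]{FW}. The additional difficulty is that two profiles that are close in $\cM$ need not be connected by a path of small action.

The path $t\mapsto(G_{D_it}\rho_i^*)_i$, with its first component multiplied by $1-t$, has finite action on $[0,1]$ by Condition \ref{cond:ext}(a). So $V<\infty$. Put $a=V+1$ and fix $\gamma\in(0,1)$. It suffices to argue along subsequences on which $\pi^N$ converges in law to a random weak solution on $[0,\infty)$.

\smallskip

\textit{Step 1: a priori bounds.} Call a configuration \emph{moderate} if $\sum_x|\eta(x)|^m\le BN^d$. It then has $M\le CB^{1/m}N^d$. By \eqref{eq:uniform} we can fix $B$ so large that $\eta_0$ is moderate and that, from every moderate configuration,
\begin{equation}\label{eq:moderate}
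\PR[\text{no moderate configuration during }[t,t+u]]\le e^{-auN^d}
\end{equation}
for all $t\ge0$ and $u\ge1$.

Call a path \emph{tame} if $\|\pi_0\|_m^m\le B$ and its action is at most $a$. By \eqref{eq:Fenchel} and \eqref{eq:Lyap}, every triple satisfies
\[
\frac{\dd}{\dd t}\int\omega\cdot\rho_t\le\sum_r\int s(w_r|\Lambda_r)+C-c\|\rho_t\|_m^m.
\]
So tame paths of any length have uniformly bounded mass, and they satisfy $\int_t^{t+1}\|\rho_s\|^m_m\dd s\le B'$ for a constant $B'$. Enlarge $B'$ so that the compact set $\cB=\{\rho\in\cM:\|\rho\|_m^m\le2B'\}$ contains $\rho^*$. A tame path spends at least half of every unit time interval in $\cB$.

By Condition \ref{cond:ext}(a), the size of each species is dominated by a linear branching process with a positive death rate. Thus there is a $q>0$ such that
\begin{equation}\label{eq:kill}
\PR[\zeta_N\le1]\ge q^{\delta N^d}\quad\text{from every configuration with }\fm\le\delta .
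\end{equation}

\textit{Step 2: the choice of $\delta$ and $\varepsilon$.} Along a weak solution the mass of each species grows at most exponentially, so a mass that vanishes stays zero. By Condition \ref{cond:ext}(c), the limiting weak solution therefore has $\inf_t\fm(\rho_t)>0$ and $\inf_t\dist(\rho_t,\cK)>0$. Choose $\delta>0$ so small that
\[
U_{2\delta}(\rho^*)\ge V-\gamma,\qquad q^\delta\ge e^{-\gamma},\qquad\PR[\inf_t\fm(\rho_t)\le\delta]\le\gamma.
\]
Choose $\varepsilon>0$ with $2\varepsilon<\dist(\rho^*,\cK)$ and $\PR[\inf_t\dist(\rho_t,\cK)\le\varepsilon]\le\gamma$. We claim that, after decreasing $\varepsilon$, the following hold.
\begin{enumerate}[(i)]
\item From each $\rho\in\cB$ within distance $\varepsilon$ of $\cK$, the set $\{\fm<\delta\}$ can be reached with action at most $\gamma$. From each $\rho\in\cB$ within distance $\varepsilon$ of $\rho^*$, it can be reached with action at most $V+\gamma$. The time needed is uniformly bounded.
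\item If a tame path stays within distance $\varepsilon$ of $\rho^*$ during a unit time interval, then one of its profiles in that interval can be reached from $\rho^*$ with action at most $\gamma$.
\end{enumerate}

By compactness, it suffices to prove (i) on a neighbourhood in $\cB$ of each $\bar\rho\in(\cK\cap\cB)\cup\{\rho^*\}$. This is trivial if $\fm(\bar\rho)<\delta$. Otherwise, Proposition \ref{prop:dense} gives a regular triple from $\bar\rho$ to $\{\fm<\delta\}$, with small delay $\tau$ and action less than $U(\bar\rho)+\gamma/2$. Use the same $j$ and $w$ from a nearby $\rho\in\cB$. The path changes by the heat flow of $\rho-\bar\rho$, which is uniformly small after time $\tau$. The action before time $\tau$ is at most $C\tau(1+B')$. This proves (i).

For (ii), consider tame paths that stay within distance $1/n$ of $\rho^*$ on unit intervals. There the currents and fluxes are bounded in $L^1$, by Cauchy--Schwarz, \eqref{eq:Fenchel} and Step 1. By Remark \ref{rem:Duhamel} the densities converge to $\rho^*$ in $L^1$ of space and time. So the paths pass through profiles $u^n\in\cB$ with $u^n\to\rho^*$ in $L^1$. As $m>1$, also $\Ent(u_i^n)\to\Ent(\rho^*_i)$.

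Put $v^n=(G_{D_i\tau}u^n_i)_i$. For small $\tau$ and then large $n$, the profile $v^n$ is close to $\rho^*$ in $C^2$. Linear interpolation from $\rho^*$ to $v^n$ in unit time solves the reaction-diffusion equation up to a uniformly small error. We absorb this error in the fluxes of the reactions with jumps $\pm e_i$, at small cost. We then run the heat flow backwards from $v^n$ to $u^n$, with $j_i=2D_i\nabla\rho_i$ and $w=0$. This costs at most
\[
C\tau(1+B')+\sum_i\left[\Ent(u^n_i)-\Ent(v^n_i)\right],
\]
which is also small. This proves (ii).

\smallskip

\textit{Step 3: long tame paths.} There is a $T$ such that every tame path on $[0,T]$ either enters $\{\fm<\delta\}$, or spends a unit time interval within distance $\varepsilon/2$ of $\cK$, or spends one within distance $\varepsilon/2$ of $\rho^*$.

Suppose not. A counterexample of length $n^2$ contains a piece of length $n-1$ that starts in $\cB$ and has action $O(1/n)$. By Lemma \ref{lem:compact} and a diagonal argument, these pieces accumulate at a weak solution on $[0,\infty)$ with $\fm\ge\delta$. By Condition \ref{cond:ext}(b), it eventually stays within distance $\varepsilon/4$ of $\rho^*$ or of $\cK$. This contradicts the locally uniform convergence.

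\smallskip

\textit{Step 4: the upper bound on $\zeta_N$.} Take any convergent sequence of moderate configurations. A weak solution from the limit is tame. By Step 3 and (i), there is a path from this limit to $\{\fm<\delta\}$ that has action at most $V+\gamma$ and uniformly bounded length. By Proposition \ref{prop:lower} and \eqref{eq:kill}, there is therefore a $T'$ such that, for large $N$ and from every moderate configuration,
\[
\PR[\zeta_N\le T']\ge e^{-(V+3\gamma)N^d}.
\]
After an unsuccessful attempt we wait for the next moderate configuration, which takes a bounded expected time by \eqref{eq:moderate}. Hence $\bE\zeta_N\le Ce^{(V+3\gamma)N^d}$.

\smallskip

\textit{Step 5: the lower bound on $\zeta_N$.} Let $\vartheta\le\zeta_N$ be the first time at which $\fm(\pi^N)<\delta$, or at which $\pi^N$ completes a unit time interval within distance $\varepsilon$ of $\cK$. By the choice of $\delta$ and $\varepsilon$, we have $\limsup_N\PR_N[\vartheta\le T+1]\le2\gamma$. We claim that, uniformly over moderate initial configurations and for large $N$,
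\begin{equation}\label{eq:window}
\PR[T<\vartheta\le T+2]\le e^{-(V-4\gamma)N^d}.
\end{equation}

Otherwise Proposition \ref{prop:upper} yields a tame path on $[0,T+2]$, of action at most $V-4\gamma$, with the following properties. On $[0,T]$ it satisfies neither of the first two alternatives of Step 3. During $[T,T+2]$ it reaches $\{\fm\le\delta\}$ or completes a unit interval within distance $\varepsilon$ of $\cK$.

By Step 3, this path has earlier spent a unit interval within distance $\varepsilon/2$ of $\rho^*$. We connect $\rho^*$ to it by (ii) and, if necessary, continue it by (i). This gives $U_{2\delta}(\rho^*)\le V-2\gamma$, which contradicts the choice of $\delta$ and proves \eqref{eq:window}.

For $l\in\bN$, apply \eqref{eq:window} at the first moderate time in $[l,l+1]$. With \eqref{eq:moderate} we obtain
\[
\PR_N[l+T+1<\vartheta\le l+T+2]\le2e^{-(V-4\gamma)N^d}.
\]
Summing over $l$ yields $\limsup_N\PR_N[\zeta_N\le e^{(V-5\gamma)N^d}]\le2\gamma$. As $\gamma$ is arbitrary, this bound, Step 4 and Markov's inequality prove both assertions. \qed

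\subsection{Proof of Theorem \ref{thm:logistic}}

In both models, Conditions \ref{cond:growth}(b), \ref{cond:crowd}(a) and \ref{cond:ext}(a) hold with $m=2$. Duhamel's formula gives $\rho_t\le e^{Ct}G_{Dt}\rho_0$ for weak solutions. They are thus bounded and classical at positive times, and the comparison principle for scalar parabolic equations applies.

\smallskip

\textit{Logistic growth.} The equation is $\partial_t\rho=D\Delta\rho+(\beta-\mu)\rho-\sigma\rho^2$. If the principal eigenvalue is positive, it has a unique positive stationary solution, and this solution attracts all non-zero non-negative solutions; see \cite[Chapter 3]{CC}. So Condition \ref{cond:ext} holds with $\cK=\emptyset$.

For constant coefficients we have $\rho^*=(\beta-\mu)/\sigma$. Put
\[
v(\rho)=\int_{\rho^*}^\rho\log\frac{\mu+\sigma z}{\beta}\,\dd z.
\]
Then $v(0)$ is the right-hand side of \eqref{eq:explicit}. Moreover,
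\[
\sum_r\Lambda_r(\rho)\left[e^{\nu_rv'(\rho)}-1\right]=0,\qquad0\le\rho v''(\rho)=\frac{\sigma\rho}{\mu+\sigma\rho}\le1.
\]
For a regular triple that starts at $\rho^*$, these relations and \eqref{eq:Fenchel} give
\begin{align*}
\int v(\rho_T)&=\int_{\Omega_T}v''(\rho)\left(j\cdot\nabla\rho-D|\nabla\rho|^2\right)+\sum_rw_r\nu_rv'(\rho)\\
&\le S(\rho,j,w)+\int_{\Omega_T}Dv''(\rho)\left(\rho v''(\rho)-1\right)|\nabla\rho|^2\le S(\rho,j,w).
\end{align*}
The function $v$ is convex and decreases on $[0,\rho^*]$. By Jensen's inequality and Proposition \ref{prop:dense}, we get $U_\delta(\rho^*)\ge v(\delta)$ for $\delta<\rho^*$.

Conversely, move at small cost to a constant profile slightly below $\rho^*$, and then take $j=0$ and $w_r=\Lambda_r(\rho)e^{\nu_rv'(\rho)}$. This path solves the logistic equation backwards in time, so it decreases to zero. Its action equals the increment of $v$. Hence $V=v(0)$.

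\smallskip

\textit{Allee effect.} The equation is $\partial_t\rho=D\Delta\rho+f(\rho)$, with $f(\rho)=\rho[\beta(1-e^{-\rho})-\mu-\sigma\rho]$. The bracket is strictly concave. So $f$ has three simple zeros in $[0,\infty)$, and only the middle one is unstable.

Let $\cK$ be the set of non-negative stationary solutions other than $\rho^*$. They lie below $\rho^*$ by the maximum principle. They form a compact set, because $f'(\rho^*)<0$ makes $\rho^*$ isolated. The equation is a gradient flow with bounded orbits, so every solution converges to $\rho^*$ or approaches $\cK$. Condition \ref{cond:ext}(c) holds by the uniqueness of bounded solutions.

It remains to show that $U(u)=0$ for $u\in\cK\setminus\{0\}$. The principal eigenvalue of $D\Delta+f'(u)$ is positive. This is clear if $u$ is constant. Otherwise a partial derivative of $u$ is an eigenfunction with eigenvalue zero that changes sign.

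Let $\phi_u>0$ be the principal eigenfunction. For small $\varepsilon>0$, the function $u-\varepsilon\phi_u$ is a supersolution and $u+\varepsilon\phi_u$ is a subsolution. We reach $u-\varepsilon\phi_u$ from $u$ at small cost by linear interpolation. From there the solution decreases to a stationary solution $u'<u-\varepsilon\phi_u$. If $u'\ne0$, the solution would stay above the subsolution $u'+\varepsilon'\phi_{u'}$ for small $\varepsilon'>0$, which is impossible. So $u'=0$ and $U(u)=0$. \qed

\end{document}
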